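\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\fs}{\mathcal F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ty}{\mathrm}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Fusion Systems and Groups of Lie Type in Characteristic 2]{Saturated Fusion Systems on Sylow $2$-subgroups of Simple Groups of Lie Type in Characteristic $2$}
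\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fusion systems; groups of Lie type; large subgroups}
\subjclass[2020]{20D20; 20D06; 20E42}

\begin{abstract}
We determine the saturated fusion systems with trivial $2$-core on a Sylow $2$-subgroup of a simple group of Lie type in characteristic $2$ and of rank at least $3$, leaving aside thirteen groups over $\GF(2)$. We also show that these $2$-groups support no exotic fusion system. This settles a conjecture of Parker and Semeraro at the prime $2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple group of Lie type in characteristic $p$ and $S$ a Sylow $p$-subgroup of $G$. Parker and Semeraro \cite[Conjecture 2]{PS} conjecture that, apart from $\mathrm{PSp}_4(p^n)$ and finitely many further groups, every saturated fusion system $\fs$ on $S$ with $O_p(\fs)=1$ comes from an almost simple group with socle $G$. We prove this for $p=2$. Below, the rank of $G$ is the rank of its building, and $q$ is the order of its highest root subgroup.

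\begin{main}
Let $G$ be a finite simple group of Lie type in characteristic $2$ and of rank at least $3$. If the rank is $3$ or $4$, assume that $q>2$. Let $\fs$ be a saturated fusion system on a Sylow $2$-subgroup $S$ of $G$. Then:
\begin{enumerate}
\item every essential subgroup of $\fs$ is the unipotent radical of a minimal parabolic subgroup of $G$;
\item $\fs$ is realized by a finite group; and
\item if $O_2(\fs)=1$, then $\fs$ is the $2$-fusion system of an almost simple group with socle $G$.
\end{enumerate}
\end{main}

The hypothesis omits thirteen groups, and some of them must be omitted. For example, $\mathrm{PSL}_4(2)$, $\mathrm{PSL}_5(2)$ and $\Sp_6(2)$ share their Sylow $2$-subgroups with $\mathrm{PSU}_4(2)$, $\mathrm M_{24}$ and $\mathrm{Alt}(12)$ respectively. In rank $1$ we have $\Omega(S)\le Z(S)$, so that $O_2(\fs)\neq1$. Rank $2$ is covered by the results assembled in \cite{vB}. The conjecture for $p=2$ therefore follows. We do not treat odd primes.

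Earlier work concerns groups of small rank. The classification in rank $2$ began with Ruiz and Viruel and was finished by van Beek \cite{vB}, where its history is described. Oliver and Ventura \cite{OV} handled a Sylow $2$-subgroup of $\mathrm{PSL}_5(2)$, and Andersen, Oliver and Ventura \cite{AOV} found the reduced systems on groups of order at most $2^9$. For finite groups, McBride \cite{McB} characterized $\mathrm{PSL}_k(2^n)$ by its Sylow $2$-subgroup when $k\ge9$ and $n\ge2$.

In rank $2$ one can eliminate the candidate essential subgroups one by one. This is not possible in general, since every finite $2$-group embeds in $S$ once the rank is large. We work instead with the highest root subgroup $Z$ and with $Q=O_2(N_G(Z))$. The central step is Proposition \ref{push}, which moves the action of an essential automizer to a subgroup normalized by all of $Q$. This reduces the problem to certain minimal overgroups of $Q$, which we determine in Section 3. Section 4 describes $N_\fs(Q)$ for classical groups, Section 5 passes from $N_\fs(Q)$ to $\fs$, and Section 6 deals with the exceptional groups by induction.

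Several ideas are borrowed. The study of two conjugates of $Q$ comes from the theory of large extraspecial subgroups \cite{Tim78} and of large subgroups \cite{MSS}, which Henke and Salati \cite{HS} have introduced for fusion systems. Our minimal overgroups are modelled on the $L$-lemma of \cite{PPS}. Recognizing a fusion system from a chamber system is due to Onofrei \cite{Ono}. We use several classical characterization theorems, but we do not appeal to the classification of the finite simple groups.

\section{Preliminaries: Groups and Fusion Systems}

We follow \cite{AKO} for fusion systems, and freely use the Alperin--Goldschmidt theorem and the model theorem. Maps act on the right. By \emph{averaging} we mean the fact that a finite group acting on an affine space in characteristic $2$ has a fixed point whenever a Sylow $2$-subgroup has one.

\begin{theorem}[{Tits' lemma, \cite[Theorem 2.6.7]{GLS}}]\label{titslemma}
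Let $K$ be a central product of groups of Lie type in characteristic $2$. If $H\le K$ has odd index, then $O^{2'}(H)=O^{2'}(P)$ for some parabolic subgroup $P$ of $K$.
\end{theorem}

In this situation we say that $H$ is \emph{parabolic in $K$}.

\begin{theorem}[Holt \cite{Holt}]\label{holt}
Let $H$ be a non-abelian simple transitive permutation group in which a $2$-central involution fixes exactly one point. Then either $H$ is an alternating group acting naturally, or $H$ is $\SL_2(r)$, $\mathrm{Sz}(r)$ or $\mathrm{PSU}_3(r)$, with $r$ even, acting on the cosets of a Borel subgroup.
\end{theorem}

\begin{definition}
Let $A$ be a weakly closed $2$-subgroup of a finite group $M$. A subgroup $L\ge A$ is \emph{$A$-minimal} if $A$ is not normal in $L$ and lies in a unique maximal subgroup $L_0$ of $L$.
\end{definition}

By induction, $M$ is generated by $N_M(A)$ and its $A$-minimal subgroups. The group $L_0$ contains $N_L(A)$, and hence a Sylow $2$-subgroup of $L$.

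\begin{lemma}\label{minimal}
Let $L$ be $A$-minimal and put $V=A\cap O_2(L)$. Suppose that $A/V$ is elementary abelian of order $r$.
\begin{enumerate}
\item If $g\in L\setminus L_0$, then $A\cap L_0^g=V$. Thus $L=\gen{x,A^g}$ for all $x\in A\setminus V$.
\item Suppose that $r>2$, and let $C$ be the core of $L_0$ in $L$. Then $C/O_2(L)$ has odd order, $L/C\cong\SL_2(r)$ or $\mathrm{Sz}(r)$, and $AC/C$ is the centre of a Sylow $2$-subgroup. In particular $N_L(A)$ is transitive on $(A/V)^\#$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $O_2(L)=1$. Then $C_L(x)\le L_0$ for all $x\in A^\#$.

Suppose that $A\cap L_0^g\neq1$, and extend this group to a Sylow $2$-subgroup $T$ of $L_0\cap L_0^g$. Then $T$ normalizes $A^k$ and $A^h$ for some $k\in L_0$ and $h\in L_0g$. Put $B_1=A^k\cap L_0^g$ and $B_2=A^h\cap L_0$. Both are normalized by $T$ and so lie in $T$. Also $B_2\ge C_{A^h}(A\cap L_0^g)\ne1$. For $b\in B_2^\#$ we have $[A^k,b]\le C_{A^k}(b)\le B_1$, and similarly $[A^h,B_1]\le B_2$. Hence $B_1B_2$ is a normal $2$-subgroup of $\gen{A^k,A^h}=L$, which is impossible. This proves (i).

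For (ii), the Frattini argument and the uniqueness of $L_0$ show that a Sylow $2$-subgroup of $C$ is normal in $L$. So $|C|$ is odd, and we may assume that $C=1$. Now $L$ is primitive of odd degree, and every $x\in A^\#$ fixes exactly one point. Let $H$ be a minimal normal subgroup, so that $L=HA$. Since $A$ is not cyclic, coprime action shows that $H$ is non-abelian. If some $x\in A$ moved a simple factor $H_1$, then $L_0$ would contain $C_H(x)$ and a Sylow $2$-subgroup of $H_1$. It would then contain $H_1$, and so $H$. Thus $H$ is simple.

If $A\cap H=1$, then $A$ is central in a Sylow $2$-subgroup and its involutions are isolated, contrary to the $Z^*$-theorem. So Theorem \ref{holt} applies to $H$. Suppose that $H=\mathrm{Alt}(k)$ with $k\ge7$. Then $A$ lies in a proper subgroup $\SL_2(r)$ acting on the fixed point of $A$ together with one regular orbit, which contradicts the uniqueness of $L_0$. In the other cases outer involutions fix more than one point, so $A\le H$. Weak closure makes $A$ the centre of a Sylow $2$-subgroup. A subgroup $\SL_2(r)$ again rules out $\mathrm{PSU}_3(r)$.
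\end{proof}

From now on $G$, $S$ and $\fs$ are as in the Main Theorem, and $q=2^n$. We regard symplectic groups as orthogonal groups of type $\ty B$. Let $\Delta$ be the set of nodes of the diagram, with the usual numbering. For $i\in\Delta$, let $X_i$ be the simple root subgroup and $E_i$ the unipotent radical of the minimal parabolic subgroup. Put
\[Q=O_2(N_G(Z)),\quad \ov S=S/Q,\quad N=Q/Z,\quad N_0=Z(Q)/Z,\quad \ov N=N/N_0.\]
A node $\delta$ is \emph{exposed} if $Q\not\le E_\delta$. There are two exposed nodes if $G$ is linear, and one otherwise.

We write $N$ additively. In additive formulas, elements and subgroups of $Q$ stand for their images in $N$. For $t\in S$, we write $\hat t$ for the operator $t-1$ on $N$, and call $\dim[N,t]$ the \emph{rank} of $t$. The next proposition records consequences of the commutator relations; see \cite{CKS}, \cite{ABS} and \cite[Chapter 3]{GLS}.

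\begin{proposition}\label{basic}
The groups just defined have the following properties.
\begin{enumerate}
\item $Z=\Phi(Q)=[Q,Q]\le Z(S)$, and $C_S(Q)=Z(Q)$ is elementary abelian. Squaring and commutation define an $S$-invariant quadratic form $f$ and its polar form $(\ ,\ )$ on the $\GF(q)$-space $N$.
\item $N_0\le[N,S]$, and $N_0=0$ outside types $\ty B$ and $\ty F_4$. We have $\dim\ov N=2m\ge4$, with $m=2$ only in types $\ty A_3$ and $\ty B_3$. Automorphisms of $Q$ act semilinearly on $\ov N$ and $Z$.
\item If $G$ is classical, then $\ov S$ contains a Sylow $2$-subgroup $U$ of the classical group of a space $W$, with flag $W_i=\gen{w_1,\dots,w_i}$.
\begin{itemize}
\item If $G$ is linear, then $N=W\oplus W^*$ and $\ov S=U$.
\item If $G$ is unitary, then $N=W$ is hermitian over $\GF(q^2)$ and $\ov S=U$.
\item If $G$ is orthogonal, then $N=\Xi\otimes W$ and $\ov S=X_1\times U$. Here $X_1$ acts on $\Xi=\gen{e_1,e_2}$ and fixes $e_1$. In type $\ty B$, $N_0=\Xi\otimes w_0$, where $w_0$ spans the radical of $W$.
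\end{itemize}
\item In types $\ty E_6$, ${}^2\ty E_6$, $\ty E_7$, $\ty E_8$, the module $N$ is irreducible of dimension $20$, $20$, $32$, $56$ for a Levi subgroup of type $\ty A_5$, ${}^2\ty A_5$, $\ty D_6$, $\ty E_7$. In type $\ty F_4$, $N_0$ and $\ov N$ are the natural and spin modules for $\Sp_6(q)$.
\item Let $1\ne t\in\ov S$. Then $\dim[\ov N,t]\ge2$. If $G$ is linear, unitary or of type $\ty B$ and $t$ has rank $2$, then $t$ is a transvection of $W$. For $q=2$ the same holds with $\ov N$ in place of $N$. In the remaining types $t$ has rank at least $4$.
\item $C_N(t)^\perp=[N,t]+N_0$ for every involution $t\in\ov S$.
\end{enumerate}
\end{proposition}

Part (vi) says that $C_N(t)$ maps onto $C_{\ov N}(t)$. In type $\ty B$, this holds for $t\in U$ because $t$ preserves the quadratic form on $W$, and for $t\notin U$ because $t$ acts freely. In type $\ty F_4$, it suffices to check a short root element of $\Sp_6(q)$ and the involutions of the long root subgroup $\SL_2(q)^3$, over which $N$ splits.

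For a singular vector $w\in W$, let $\Sigma_w$ be the unipotent radical of the stabilizer of $\gen w$ in the classical group, and put $\Sigma=\Sigma_{w_1}$. In orthogonal types $\Sigma=\{u_v: v\in w_1^\perp/W_1\}$. In type $\ty B$, the element $u_{tw_0}$ is the transvection $w\mapsto w+(w,w_1)(t^2w_1+tw_0)$.

We next set up the recognition of $\fs$. Write $K_i=O^{2'}(\Aut_\fs(E_i))$. Call $I\subseteq\Delta$ \emph{constrained} if some centric normal subgroup $R$ of $S$ lies in $E_i$ and is $K_i$-invariant for every $i\in I$. In that case $K_I$ denotes the group generated by the $K_i$ acting on $R$.

\begin{definition}\label{family}
A set $J\subseteq\Delta$ is a \emph{parabolic family} for $\fs$ if $\Aut_\fs(S)$ permutes the $E_i$ for $i\in J$, and the following conditions hold.
\begin{enumerate}
\item For $i\in J$ we have $O_2(K_i)=\Inn(E_i)$. Every $I\subseteq J$ of size $1$ or $2$ is constrained. Modulo centres, $K_I/O_2(K_I)$ is isomorphic to $O^{2'}$ of the Levi subgroup of $G$ of type $I$.
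\item If $I\subseteq J$ has size $3$, then either $I$ is constrained, or $I=\Delta$ and the Cartan subgroups of the $K_i$ generate, modulo $\Inn(S)$, a group of odd order acting without fixed points on $S$.
\end{enumerate}
Put $\fs_J=\gen{\Aut_\fs(S),K_i\mid i\in J}$. We call $\fs$ \emph{standard} if $\fs=\fs_J$ for some parabolic family $J$.
\end{definition}

\begin{theorem}[Tits \cite{Tits81}, Timmesfeld \cite{Tim83}; see also {\cite[Section 7]{Ono}}]\label{building}
Let a group act chamber-transitively, with finite stabilizers, on a connected chamber system with a spherical diagram. Suppose that every rank $2$ residue is the building of a group of Lie type in characteristic $2$, or of a product of two such groups of rank $1$, and that this group is induced on it. Then the chamber system is a finite building.
\end{theorem}

The $\mathrm{Alt}(7)$-geometry does not arise here, because only $\Sp_4(2)'$ is induced on its quadrangle.

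\begin{proposition}\label{recog}
Let $J$ be a parabolic family. Then $\fs_J=\fs_S(H)$ for a finite group $H$ with Sylow $2$-subgroup $S$. If $J\ne\Delta$, then $O_2(H)\neq1$. If $J=\Delta$, then $H$ is almost simple with socle $G$.

If $\fs=\fs_S(\Gamma)$, and $N_\Gamma(R)$ has characteristic $2$ for every centric normal subgroup $R$ of $S$, then we may take $H=\gen{N_\Gamma(S),N_\Gamma(E_i)\mid i\in J}$.
\end{proposition}
\begin{proof}
A centric linking locality \cite{Che,GL}, or $\Gamma$ if it is given, provides compatible models $M(R)$ of $N_\fs(R)$ for the centric normal subgroups $R$ of $S$. Let $B$ be generated by $S$ and the groups $O^{2'}(M(E_i))\cap M(S)$. Put $P_i=O^{2'}(M(E_i))B$ and $P_{ij}=\gen{P_i,P_j}$. We first show that this amalgam has a faithful completion.

Let $\mathcal W$ be the Coxeter group of type $J$. To a reduced word $s_{i_1}\cdots s_{i_k}$ attach the $(B,B)$-biset
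\[(P_{i_1}\setminus B)\times_B\dots\times_B(P_{i_k}\setminus B).\]
The Bruhat decomposition of $P_{ij}$ attaches a biset isomorphism to each braid move. We claim that every closed sequence of braid moves induces the identity. By \cite[Theorem 2.17]{Ron}, it suffices to consider the longest element of $\mathcal W_I$ for $|I|=3$.

If $I$ is constrained, then Theorem \ref{building} applies to the finite group $\gen{P_i\mid i\in I}$. Multiplication identifies all the bisets in question with one subset of this group, and the claim follows.

Otherwise $I=\Delta$, $q>2$, and a complement $T$ to $S$ in $B$ satisfies $C_S(T)=1$. In each residue of rank at most $2$, the group $T$ fixes a unique apartment. Choose $1\neq x_i\in S/E_i$. Let $n_i$ be the unique element of $N_{P_i}(T)$ which lifts the usual reflection $m(x_i)$ of this apartment. These reflections satisfy the braid relation in $P_{ij}/O_2(P_{ij})$. As $N_S(T)=1$, so do $n_i$ and $n_j$ in $P_{ij}$. Thus closed sequences of braid moves fix the element $n_w=(n_{i_1},\dots,n_{i_k})$, and it remains to see that the bisets are transitive.

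Let $S_w$ be the stabilizer in $S$ of $Bn_w$, a $T$-invariant subgroup. Transitivity follows if $S_wE_i=S$ whenever $ws_i$ is longer than $w$, and we prove this by induction. Choose $j$ with $ws_j$ shorter than $w$, and let $w'$ be the shortest element of $w\mathcal W_{ij}$. Then $S_{w'}$ covers $S/E_i$ and $S/E_j$. The Cartan subgroup of a suitable end node centralizes one of these two groups and has no fixed points on the Frattini quotient of the other. Hence $S_{w'}$ covers $S/(E_i\cap E_j)$. As $q>2$, it covers $S/O_2(P_{ij})$. The assertion for $w$ now follows inside $P_{ij}$, and the claim is proved.

We therefore have a well defined biset $C_w$ for each $w\in\mathcal W$. If $|I|\le2$ and $w$ is shortest in $w\mathcal W_I$, then $\bigsqcup_{v\in\mathcal W_I}C_{wv}=C_w\times_BP_I$. This defines compatible faithful actions of the groups $P_I$ on $\bigsqcup_wC_w$.

Let $H_0$ be the universal completion of the amalgam, or its image in $\Gamma$. The group $M(S)$ acts on the amalgam, so we may form $H=H_0M(S)$. By Theorem \ref{building}, the cosets of $B$ in $H_0$ form a finite building. It has an odd number of chambers, so $S$ is a Sylow $2$-subgroup of $H$. The chambers fixed by a subgroup of $S$ form a connected set, and following galleries gives $\fs_S(H)=\fs_J$.

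If $J\ne\Delta$, then fewer than $|S|$ chambers are opposite $B$, so one of them has a non-trivial stabilizer in $S$. This stabilizer lies in each $E_i$ with $i\in J$. It is therefore trivial on the building by \cite[Theorem 4.1.1]{Tits74}, and $O_2(H)\neq1$. If $J=\Delta$, then \cite{Tits74} and \cite{Sei} show that $H$ induces an almost simple group with socle $G$. The kernel has odd order and lies in $M(S)$, so it is trivial.
\end{proof}

\section{The Subgroup $Q$ and its Minimal Overgroups}

We begin by showing that $\fs$ cannot move $Q$.

\begin{lemma}\label{wc}
$Q$ is weakly closed in $\fs$.
\end{lemma}
\begin{proof}
Otherwise, choose a fully normalized $E\ge Q$ of maximal order such that some element of $\Aut_\fs(E)$ maps $Q$ to $Q^*\ne Q$. Let $Z^*=\Phi(Q^*)\le Z(E)\le Z(Q)$, and put $D=Q\cap Q^*$ and $A=Q^*Q/Q$. Then $[Q,Q^*]\le D$ and $[D,Q^*]\le Z^*$, while $|A|=|Q:D|$. So $A$ is a quadratic offender on $\ov N$. By \cite{MS}, the modules of dimensions $20$, $32$ and $56$ have no offenders.

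Suppose that $G$ has type $\ty F_4$. By \cite{MS}, $|\ov N:C_{\ov N}(A)|=q^4$, and $A$ lies in the unipotent radical, of order $q^5$, of a point stabilizer in $\Sp(N_0)$. Hence $\dim[N_0,A]\ge4$ and $\dim C_{N_0}(A)\le2$. Since $|Z(Q):Z(Q)\cap D|\le q$, it follows that $Z^*\neq Z$ and $Z(Q)\not\le D$. Thus $|A|>q^4$, so $\dim C_{N_0}(A)=1$ and $Z(E)=Z(S)$. Then $O^{2'}(\Aut_\fs(E))$ centralizes $Z$, and so normalizes $Q$. The Frattini argument and the choice of $E$ give $E=S$. But the two central root subgroups are the only subgroups of order $q$ of the form $[u,S]$ with $u\in Z_2(S)$. As $\Out_\fs(S)$ has odd order, it normalizes $Z$, a contradiction.

So $G$ is classical. An element $a\in A\setminus U$ would give $C_{\ov N}(A)=[\ov N,a]$, on which $U$ acts faithfully. Then $|A|\le q<q^m$, which is impossible. Hence $A\le U$, and $Z(Q)=Z(Q^*)$ is central in $QQ^*$. Choose a homomorphism $\lambda\colon Z(Q)\to\GF(2)$ which is non-trivial on both $Z$ and $Z^*$, and put $I=[Q,Q^*]Z(Q)/Z(Q)$. Commutation followed by $\lambda$ maps each of $Q$ and $Q^*$ onto the dual of $I$.

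For $a\in Q^*$ and $x,x'\in Q$, the value $\lambda([x,a,x'])$ is symmetric in $x$ and $x'$. The Hall--Witt identity gives $\lambda([x,a,a'])=\lambda([x,a',a])$ for $a'\in Q^*$. We obtain a non-zero symmetric trilinear form on the dual of $I$, and pull it back to a form $\tau$ on $\ov N$.

By Proposition \ref{basic}(iii), there is an endomorphism $\epsilon$ of $\ov N$ which commutes with $U$ and whose adjoint is $1+\epsilon$. Moving $\epsilon$ from one argument of $\tau$ to another replaces it by its adjoint. After three such moves we find that $\tau(x\epsilon,x',x'')=\tau(x+x\epsilon,x',x'')$. So $\tau=0$, a contradiction.
\end{proof}

A \emph{local group} is a finite group $M$ of characteristic $2$ with a Sylow $2$-subgroup $T$ such that $Q\le T\le S$ and $\fs_T(M)\subseteq\fs$. Suppose that $Q$ normalizes $P\le S$. By Lemma \ref{wc}, a morphism of $N_\fs(Q)$ carries $P$ to a fully normalized subgroup. If $P$ is fully normalized, then the model theorem, applied to $PC_S(P)$ in $N_\fs(P)$, gives a local group with Sylow subgroup $N_S(P)$ which induces $\Aut_\fs(P)$ on $P$.

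For the next four lemmas, $L$ is a $Q$-minimal subgroup of a local group $M$. After conjugating in $N_M(Q)$, we assume that $T\cap L$ is a Sylow $2$-subgroup of $L$. Fix $g\in L\setminus L_0$ and put
\[V=Q\cap O_2(L),\quad V^*=V^g,\quad Z^*=Z^g,\quad D=V\cap V^*,\quad P=VV^*,\quad Y=\gen{Z^L}.\]
As $Z\le Z(O_2(M))$, we have $Y\le\Omega(Z(O_2(L)))$, and Lemma \ref{minimal} applies with $r=|Q/V|$. Hence $C_Q(y)=V$ for all $y\in Z^*\setminus Z(L)$. The group $P$ is normal in $L$, and $V^*\cap Q=D$. For $x\in Q\setminus V$, the group $V^*[P,x]$ is normalized by $\gen{x,Q^g}=L$. So in $N$ we have
\begin{equation}\label{gen}
V=D+[x,V^*]\qquad\text{for every }x\in Q\setminus V.
\end{equation}

\begin{lemma}\label{notnormal}
$Z$ is not normal in $L$.
\end{lemma}
\begin{proof}
Suppose that it is, so that $Z\le Z(L)$. If $V^*=V$, then $L$ centralizes each factor of the series $1\le Z\le V\le VO_2(M)$. This is impossible in a group of characteristic $2$. Hence $I=[\ov N,V^*]\ne0$.

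We work in $\ov N$. As $V^*$ centralizes $D$, we have $D\perp I$. By \eqref{gen}, $V=D+I$, so $[V,V^*]\le D\cap I\le V^\perp$.

Suppose that $r=2$. If $V^\perp=0$, then $V$ spans $\ov N$ and is centralized by $V^*$, so $I=0$. Thus $q=2$ and $|V^\perp|=2$. By Proposition \ref{basic}(v), $V^*$ acts by commuting transvections of $W$, and so centralizes $I$. It then centralizes the hyperplane $V$, contrary to the same proposition.

Suppose that $r>2$. Elements of odd order in $N_L(Q)$ centralize the subgroup $D$ of $Q$, so Lemma \ref{minimal}(ii) gives $Q=VC_Q(D)$. Hence $D\cap I$ is orthogonal to $\ov N$, and so is zero. Now $V^*$ centralizes $V$. By \eqref{gen}, for every $w\in I$ and $x\in Q\setminus V$ there is $b\in V^*$ with $w=x\hat b$. As $b$ preserves $f$, we get $(x,w)=f(w)$. Apply this to $x_1$, $x_2$ and $x_1x_2$, all outside $V$. It follows that $f(w)=0$, and then that $w=0$. So $I=0$, a contradiction.
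\end{proof}

\begin{lemma}\label{rbound}
$r\le q^2$.
\end{lemma}
\begin{proof}
Put $Y_1=Y\cap Q$ and $Y_2=Y\cap Q^g$. As for \eqref{gen}, we have $Y_1=(Y_1\cap Y_2)[Y,x]$ for all $x\in Q\setminus V$. Also $x$ centralizes $[Y,x]$. So if $Y_1\cap Y_2\le Z(Q)$, then $Y_1\le Z(Q)$. In that case $Y$ centralizes $\ov N$, so $Y\le Z(Q)$, contrary to Lemma \ref{notnormal}.

Choose $d\in(Y_1\cap Y_2)\setminus Z(Q)$. Then $C_L(d)$ is a proper subgroup of $L$. It contains $O_2(L)$ and subgroups of index at most $q$ in $Q$ and in $Q^g$. If $r>q^2$, the subgroup structure of $\SL_2(r)$ and $\mathrm{Sz}(r)$ shows that $C_L(d)$ covers the simple quotient of $L$. It then contains a conjugate of $Q$ but lies in no conjugate of $L_0$, which is impossible.
\end{proof}

\begin{lemma}\label{line}
Suppose that $Y\le Q$. Then $G$ is not unitary, $r=q$ and $Z\cap Z(L)=1$. The group $Y$ has order $q^2$ and is partitioned by the $q+1$ conjugates of $Z$. If $Y$ is fully normalized, then $Y\trianglelefteq S$ and $C_S(Y)=E_\delta$ for an exposed node $\delta$. Furthermore:
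\begin{enumerate}
\item if $G$ is linear then, up to duality, $Y/Z=W_1$ and $D/Z$ is a complement to $W^*$;
\item in type $\ty B$, $Y/Z=\gen{e_1\otimes w_1}$ and $D/Z=e_1\otimes w_1^\perp+\gen{e_2\otimes w_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $Y=ZZ^*$, and $V=C_Q(y)$ for some $y\in Q$, so $r=q$. The group $Z$ and the $q$ conjugates of $Z^*$ under $Q$ meet pairwise in $Z\cap Z(L)$. Counting elements of $Y$ shows that $Z\cap Z(L)=1$ and gives the partition.

Put $c=Y/Z$. It maps isomorphically onto a $1$-space of $\ov N$, and $V=c^\perp$. The group $D$ is elementary abelian and $[D,L]\le Y$. In particular $[D,V^*]\le c$ in $N$, and
\begin{equation}\label{size}
|V^*Q/Q|=|V:D|\ge q^{m-1}\,|Z(Q):Z(Q)\cap D|.
\end{equation}

\emph{Unitary groups.} Take $x\notin V$, and choose $\epsilon\in\GF(q^2)\setminus\GF(q)$ with $\epsilon x\in V$. By \eqref{gen}, $\epsilon V\le\epsilon D+D$. So $D$ spans $W$ over $\GF(q^2)$, and $V^*$ acts by transvections with a common centre. Hence $|V^*Q/Q|\le q$, contrary to \eqref{size}.

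\emph{Linear groups.} Let $c=\gen{(w,\lambda)}$ with $w\ne0$. Taking $x\in W^*$ in \eqref{gen} gives $N=D+W^*$. So $V^*$ acts on $W$ by transvections with centre $\gen w$. By \eqref{size} it induces all of them, and so $w\in W_1$. If $\lambda\neq0$, the dual statement holds too, which forces $m=2$.

In that case $P=C_S(Y)$ has order $q^5$. It has a unique abelian subgroup $A$ of order $q^4$, namely the upper right $2\times2$ block, and $L$ centralizes $P/A$. So commutation with any element of $P\setminus A$ is an $L$-isomorphism $A/Y\to Y$. Thus the ratio of two such maps lies in the field $\mathrm{End}_L(Y)$. But $P/A$ consists of the elements $x_{12}(ta)x_{34}(tb)$, for fixed $a,b\ne0$. The ratio of the maps for $t\notin\GF(2)$ and for $1$ is $t$ times a non-trivial transvection of $Y$. This has even order, a contradiction. So $\lambda=0$.

\emph{Type $\ty B$.} Suppose first that $e_1\otimes W\not\le V$, and take $x\in e_1\otimes W$ in \eqref{gen}. Then $N=D+e_1\otimes W$, so $\dim[W,V^*]\le1$. Hence $V^*$ induces at most one reflection on $W$. By \eqref{gen}, $|V:D|\le2$, contrary to \eqref{size}.

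So $c\equiv\gen{e_1\otimes w}$ modulo $N_0$, for some singular $w$. Let $\xi=\hat x_1$, where $1\neq x_1\in X_1$. Then $N\xi\le V$, and \eqref{gen} gives $e_1\otimes w^\perp=V\xi\le D\xi+D$. Therefore $V^*Q/Q\le X_1\times\Sigma_w$, where $|\Sigma_w|=q^{m-1}$. If $V^*Q/Q\not\le U$, then $D\cap N_0\le\gen{e_1\otimes w_0}$, because $c\cap N_0=0$. In either case \eqref{size} is an equality and $\Sigma_w\le V^*Q/Q$. So $w\in W_1$, and the image of $D$ in $\ov N$ is a subspace of dimension $m$.

Since $[D,\Sigma]\le c$, we have $D\le\Xi\otimes w_1^\perp$. By \eqref{gen}, $V^*Q/Q\not\le U$, so $V^*Q/Q=X_1\Sigma$. Since $[D,X_1]\le c$, comparing orders gives $c=\gen{e_1\otimes a}$ and $D=e_1\otimes w_1^\perp+\gen{e_2\otimes a}$, where $a=w_1+\mu w_0$. By \eqref{gen}, the map $b\mapsto[x,b]$ is a bijection from $V^*/D$ to $V/D$. If $\mu\neq0$, then $u_{\mu^{-1}w_0}$ lies in its kernel. So $\mu=0$.

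\emph{The remaining types.} As $Y$ is fully normalized, we may choose $M$ and $L$ with $T=N_S(Y)$. Suppose that $T<S$, and take $s\in N_S(T)\setminus T$ and $u\in Y^s\setminus Y$. Then $[u,T]\le Z$. As $V$ is non-abelian, \eqref{gen} shows that $u\in V$. Now $[u^g,V]\le Z^*$, so $u^g$ has rank at most $2$ and lies in $Q$. Thus $u\in D$. Hence $[u,O_2(L)]$ is a normal subgroup of $L$ contained in $Z$, and so is trivial. In particular $u\in Z(V)=YZ(Q)$.

This is a contradiction unless $G$ has type $\ty F_4$. In that type the Sylow subgroup $QO_2(L)$ of $L$ fixes a point of $uY$. By averaging, so does $L$. Hence $u$ is conjugate to an element of $Z(Q)\setminus Z$. But $u$ is also $\fs$-conjugate into $Z$, and this contradicts Lemma \ref{wc} and the extension axiom. So $Y\trianglelefteq S$ and $c\le C_N(S)$, which gives $C_S(Y)=E_\delta$.
\end{proof}

\begin{lemma}\label{conic}
Suppose that $Y\not\le Q$. Then $G$ is unitary, $r=q^2$ and $Z\cap Z(L)=1$. Moreover $Y=Z(E_\delta)=C_S(V)$ and $C_S(Y)=E_\delta$, where $\delta$ is the exposed node.
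\end{lemma}
\begin{proof}
By Lemma \ref{rbound} and Proposition \ref{basic}(v), $G$ is linear, unitary or of type $\ty B$, and $r=q^2$. Every $y\in Y\setminus Q$ is a transvection with $C_N(y)=V$. In particular $Z^*\cap Q=Z\cap Z(L)$.

If $q=2$, then $Z\cap Z(L)=1$ by Lemma \ref{notnormal}. Let $q>2$. We now know that no $Q$-minimal subgroup has $r=2$. So $Q$ centralizes $O_{2'}(L/O_2(L))$, and $L/O_2(L)\cong\SL_2(q^2)$. Let $h$ have order $q^2-1$ and normalize $Q$ and $Q^g$. Suppose that $Z\cap Z(L)\ne1$. Then the linear part of $\gen h$, which has index at most $n$, centralizes $Z$ and hence $Z^*$. It preserves the form $(x\hat y,x')$ on $Q/V$ for $y\in Z^*\setminus Q$, so its order is at most $q+1$. This gives $q-1\le n$, which is false. So $Z\cap Z(L)=1$ and $|YQ/Q|=q$.

Suppose that $m=2$, so that $q>2$. Let $y,y'\in Y\setminus Q$ have different images in $\ov S$, and let $\hat y'=\lambda\hat y$ on $\ov N$. Define $\gamma\colon Q/V\to Z(Q)$ by $\gamma(x)=[y,\lambda x][y',x]$. The element $h$ permutes the maps obtained in this way, and is transitive on $(Q/V)^\#$.

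In type $\ty A_3$, the map $\gamma$ sends $x_{12}(a)x_{34}(b)$ to a non-zero multiple of $ab$ plus a linear function of $(a,b)$. As $q>2$, it follows that $h$ preserves the set $ab=0$, a contradiction. In type $\ty B_3$, each $\gamma$ induces a non-zero multiple of one fixed isomorphism $Q/V\to N_0$. So $Z(Q)\le Y$, and $h$ has no fixed points on $N_0$. But $Z(Q)\cap Q^g$ has index at most $q$ in $Z(Q)$, and it is central in $L$ by Lemma \ref{minimal}(i). This is again a contradiction.

Hence $m\ge3$, and $V$ is non-abelian. Also $[D,V]\le Z\cap V^*=1$. If $G$ is linear or of type $\ty B$, then one of $W$, $W^*$ and $e_1\otimes W$ gives an abelian normal subgroup $A$ of $S$ with $A\le Q$ and $A\not\le V$. Then \eqref{gen} gives $V=D(A\cap V)$, which is abelian. So $G$ is unitary.

Write $V=w^\perp$. Then $V^*Q/Q\le\Sigma_w\cap U$ has order at least $|V:Z(V)|=|\Sigma_w|/q$. If $w\notin W_1$, then $\Sigma_w\cap U$ has index at least $q^2$ in $\Sigma_w$. So $w\in W_1$. Finally, $Y\le C_S(V)=Z(E_\delta)$, and both groups have order $q^4$.
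\end{proof}

We now relate essential subgroups to local groups. In the next proof, the letters $V$, $P$, $Y$ and $D$ refer to an essential subgroup instead of to $L$.

\begin{proposition}\label{push}
Put $Z_0=Z\cap Z(\fs)$. Let $\fs_0$ be a proper subsystem of $\fs$ which contains $N_\fs(Q)$, and contains $C_\fs(z)$ for all $z\in Z\setminus Z_0$. Then there are an essential subgroup $E$, an automorphism $\alpha\in\Aut_\fs(E)$ of odd order which is not in $\fs_0$, and an $\alpha$-invariant subgroup $P$, such that $Z[E,\alpha]\le P\le E$, $Q$ normalizes $P$, and some element of $N_Q(E)$ inverts $\alpha$.
\end{proposition}
\begin{proof}
Choose an essential subgroup $E$ of maximal order such that $\Lambda=\Aut_\fs(E)$ differs from $\Lambda_0=\Aut_{\fs_0}(E)$. By the extension axiom, $\Lambda_0/\Inn(E)$ is strongly embedded in $\Out_\fs(E)$. By Lemma \ref{wc}, $Q\not\le E$. Put $V=Q\cap E$ and $X=N_Q(E)$, so that $X/V=C_{Q/V}(E)\neq1$. Elements of $X\setminus V$ induce involutions on $E$.

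For $z\in Z\setminus Z_0$ we have $C_\Lambda(z)\le\Lambda_0$. Strong embedding therefore gives
\begin{equation}\label{cent}
C_S(z^g)=E\qquad\text{for }z\in Z\setminus Z_0,\ g\in\Lambda\setminus\Lambda_0.
\end{equation}
If such a $z^g$ lies in $Q$, then $|Q:V|\le q$, and $Z(E)\le Q$ by Proposition \ref{basic}(v). So if $Z(E)\not\le Q$, then $Z^g\cap Q=Z_0$ for all $g\in\Lambda\setminus\Lambda_0$.

Let $x_0\in X\setminus V$. Together with any involution outside $\Lambda_0$, it generates a dihedral group containing an element $\alpha\notin\Lambda_0$ of odd order. Choose $x_0$ and an odd order element $\alpha\notin\Lambda_0$ inverted by $x_0$ so that $P=VV^\alpha$ has least order. Put
\[V^*=V^\alpha,\quad Z^*=Z^\alpha,\quad \Lambda_1=\gen{\Aut_X(E),\Aut_X(E)^\alpha},\quad Y=\gen{Z^{\Lambda_1}},\quad D=VY\cap V^*Y.\]
Then $\alpha\in\Lambda_1$ and $[E,\Lambda_1]\le P$. It remains to show that $Q$ normalizes $P$, so suppose that it does not.

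\emph{Step 1: $C_{P/D}(x)=VY/D$ for all $x\in X\setminus V$.} The elementary abelian group $P/D$ is the direct product of $VY/D$ and $V^*Y/D$. These factors are centralized by $x_0$ and $x_0^\alpha$ respectively. An element of the second factor fixed by $x_0$ is fixed by $\alpha$, and so is trivial. It follows that $\alpha$ has no fixed points on $P/D$. Thus $x_0$ acts freely on every composition factor of $P/D$ under $\Lambda_1\Inn(E)$. By strong embedding, $x$ is conjugate to $x_0$ in $\Lambda_1\Inn(E)/\Inn(E)$. So $x$ acts freely too, and the assertion follows.

\emph{Step 2: the map $\sigma$.} We have $N_Q(P)=\{s\in Q:[s,P]\le V\}$. Choose $s\in Q\setminus N_Q(P)$ with $[s,E]\le N_Q(P)$. Then
\[\sigma\colon P\to N_Q(P)/V,\qquad \sigma(b)=[s,b]V\]
is a non-trivial $E$-equivariant homomorphism which is trivial on $V$. Its image meets $X/V$ non-trivially. So there is $a\in V^*$ with $[s,a]\in X\setminus V$.

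\emph{Step 3: $\sigma(Y)\ne1$.} Suppose that $\sigma(Y)=1$. Put $A=[s,Z^*]D/D$ and $B=(V^*Y\cap\ker\sigma)/D$. If $b\in V^*$ and $\sigma(b)=\sigma(a)$, then $(s\hat b)\hat b=s(b^2-1)$, so $[[s,a],b]D\in A$. By Step 1, commutation with $[s,a]$ maps the coset $aB$ injectively into $A^\#$. Hence $|B|<|A|$. In particular $Y\not\le Q$, so $Z^*\cap Q=Z_0$.

Let $y\in Z^*\setminus Z_0$ and $u=[s,y]\in V$. Then $y$ both inverts and centralizes $u$, so $u^2=1$. Put $b=[u,x_0^\alpha]\in V^*$. As $(ub)^2=1$, we have $[b,u]=b^{-2}\in Z^*\cap Q\le Z$. Hence $(s\hat b)\hat y=u\hat b=0$. So $[s,b]$ conjugates $y$ into $yZ$, and lies in $X$ by \eqref{cent}. Also $(s\hat b)\hat b=0$. By Step 1, either $[s,b]\in V$ or $b\in D$, and in both cases $\sigma(b)=1$. Thus commutation with $x_0^\alpha$ embeds $A$ in $B$, a contradiction.

\emph{Step 4: $P/Z_0$ is elementary abelian.} By Step 3, there is $y_1\in Y\setminus Q$ with $x=[s,y_1]\in X\setminus V$. As $[N,y_1]\perp C_N(y_1)$, the element $x$ centralizes $V$. The dihedral group $\gen{x,x^\alpha}$ lies in $\Lambda_1$. By the minimality of $|P|$, we may replace $\alpha$ by an element inverted by $x$ without changing $P$. Then an element of $V^*$ fixed by $x$ is fixed by $\alpha$, and the same holds modulo $Z_0$. This reasoning shows that
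\begin{equation}\label{free}
C_{P/Z_0}(x')=V/Z_0\quad\text{whenever $x'\in X\setminus V$ centralizes $V$}.
\end{equation}
In particular $x^2=[x,y_1]\notin Z_0$.

Put $D_0=V\cap V^*$. As for \eqref{gen}, $V=D_0[P,x]$. For $b,b'\in P$ we have $x\hat b=(s\hat b)\hat y_1$ and $x\hat b\hat b'=(s\hat b\hat b')\hat y_1=0$. So $[P,x]$ centralizes $V$, and $[P,x,P]\le Z$. The generators of $[P,x]$ are both inverted and centralized by $x$, so they have order at most $2$. Also $\Phi(D_0)[D_0,V^*]\le Z^*\cap Q=Z_0$. Hence $\Phi(V)\le Z_0$ and $[V,V^*]\le Z\cap V^*=Z_0$, as claimed.

\emph{Step 5: $Z_0=1$ and $|P:V|\ge q^m\,|Z(Q):Z(Q)\cap V|$.} Let $y=z^\alpha$ with $z\in Z\setminus Z_0$, and let $C$ be the preimage in $Q$ of $C_N(y)$. Commutation with $y$ is a homomorphism $C\to Z$ with kernel $V$. We claim that it is onto. This is clear if $V$ does not span $C_N(y)$. Otherwise $x\in[N,y]+N_0$ by Proposition \ref{basic}(vi), so $f$ takes every value on $[N,y]$. The claim then follows because $y$ inverts each commutator $[t,y]$.

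Suppose that $D_0\cap[Q,y]Z\ne1$, and choose $d\ne1$ in this group and in $Z(E)$. By the claim, $y^t=yd$ for some $t\in Q$. By \eqref{cent}, $t\in X\setminus V$. The involution $x^\alpha$ centralizes $V^*$, and so fixes $y$ and $y^t$. It therefore lies in $\Lambda_0^\alpha\cap\Lambda_0^{\alpha t}$. This forces $t$ to induce an element of $\Lambda_0\cap\Lambda_0^\alpha$, contrary to strong embedding. So $D_0\cap[Q,y]Z=1$, and in particular $Z_0=1$.

Now $V$ spans a totally singular subspace of $\ov N$ which is orthogonal to the non-singular vector $x$. This subspace has dimension less than $m$. Also $[Q,y]Z\le C$ has order $q|Q:C|=|Q:V|$. Therefore
\[|P:V|=|V:D_0|\ge|V\cap[Q,y]Z|\ge|Q:V|/q\ge q^m\,|Z(Q):Z(Q)\cap V|.\]

\emph{Step 6: the contradiction.} As $P$ is abelian, $[s,P]$ centralizes $V$. So $b\mapsto[s,b]^2$ is an $E$-invariant quadratic map $P/V\to Z$ of $\GF(2)$-spaces. Suppose that $|P:V|>q^2$. By the Chevalley--Warning theorem, this map has an even number of zeros. So $E$ fixes a non-trivial zero $bV$, and $[s,b]\in X$.

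If $[s,b]\notin V$, put $x'=[s,b]$. Then $[x',b]=x'^2=1$. If $[s,b]\in V$, put $x'=[s,by_1]\in xV$. Then $[x',by_1]=x'^2=x^2=[x',y_1]$, so again $[x',b]=1$. Both cases contradict \eqref{free}.

So $|P:V|\le q^2$. By Step 5, $m=2$ and $y_1$ centralizes $Z(Q)$. Then $y_1$ is a transvection of $W$, and $[N,y_1]$ is totally singular. This contradicts $x^2\ne1$.
\end{proof}

\begin{corollary}\label{large}
$Q$ is normal in $C_\fs(z)$ for every $z\in Z^\#$.
\end{corollary}
\begin{proof}
Otherwise, choose $1\ne Z_0\le Z$ maximal such that $Q$ is not normal in $C_\fs(Z_0)$. Apply Proposition \ref{push} to $C_\fs(Z_0)$, taking $\fs_0$ to be the normalizer of $Q$. We obtain a local group which centralizes $Z_0$ and in which $Q$ is not normal. Any $Q$-minimal subgroup of it contradicts Lemma \ref{line} or Lemma \ref{conic}.
\end{proof}

\section{The Normalizer of $Q$ in Classical Groups}

Put $\Gamma=O^{2'}(\Out_\fs(Q))$. This group has Sylow $2$-subgroup $\ov S$, and acts linearly on $\ov N$ preserving $f$. The kernel of this action has odd order. It is trivial because $N_0\le[N,S]$. The essential subgroups of $N_\fs(Q)$ are the fully normalized $E\ge Q$ for which $N_\Gamma(E/Q)/(E/Q)$ has a strongly embedded subgroup.

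\begin{proposition}\label{linuni}
If $G$ is linear or unitary, then $N_\fs(Q)$ is standard. In the linear case, $N$ has a $\Gamma$-invariant summand $W'$ which complements $W^*$, and $\Gamma$ is parabolic in $\SL(W')$.
\end{proposition}
\begin{proof}
If $m=2$, then $\Gamma$ lies in one factor of $\Omega_4^+(q)$, and we take $W'=W$. So let $m\ge3$. Over an algebraic closure, $N=W\oplus W^*$. Both summands have simple socle under $\ov S$, and their second socles are not isomorphic. Hence $\mathrm{End}_{\ov S}(N)$, modulo its radical, is $\mathbb A=\GF(q)\times\GF(q)$ or $\mathbb A=\GF(q^2)$.

Neither summand is induced from a maximal subgroup of $\ov S$. For $q>2$, this is because every maximal subgroup has a $1$-dimensional fixed space on it. For $q=2$, it is because $\ov S$ is generated by elements with a Jordan block of size $1$. By Higman's criterion and Green's indecomposability theorem, relative traces from proper subgroups of $\ov S$ lie in the radical of $\mathrm{End}_{\ov S}(N)$.

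Let $\epsilon$ generate $\mathbb A$, and let $\tau$ be its relative trace from $\ov S$ to $\Gamma$. The group $N_\Gamma(\ov S)/\ov S$ has odd order, so it acts trivially on $\mathbb A$. The Mackey formula now gives $\tau\equiv\epsilon$ modulo the radical. So the two generalized eigenspaces $W'$ and $W''$ of $\tau$ are $\Gamma$-modules which restrict to $W$ and $W^*$. As $N$ is self-dual, $W''$ is dual to $W'$, and $\Gamma$ is faithful on $W'$.

In the linear case $W'$ is defined over $\GF(q)$. In the unitary case $W''$ is also the Galois conjugate of $W'$, so $\Gamma$ preserves a non-degenerate sesquilinear form on $W'$. As $\mathrm{End}_\Gamma(W')$ is local, the hermitian part of a suitable multiple of this form is non-degenerate. In both cases Theorem \ref{titslemma} shows that $\Gamma$ is parabolic in the classical group of $W'$. The subgroups $E_i/Q$ are determined by the $\ov S$-module $W'$, so $N_\fs(Q)$ is standard.
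\end{proof}

\begin{proposition}\label{orth}
If $G$ is orthogonal, then $N_\fs(Q)$ is standard. If also $q>2$, then the groups $K_i$ with $i\ge3$ normalize $X_1Q$.
\end{proposition}
\begin{proof}
If $\dim W=3$, then $\Gamma$ is parabolic in $\Omega_4^+(q)$.

Suppose that $\dim W=4$, so that $q>2$ and $\ov S$ is abelian. Then $N$ is the regular module for the algebra $\mathbb B$ generated by $\ov S$. The elements of $\ov S$ have the form $(1+a\xi)(1+b\eta)(1+c\zeta)$, where $\xi^2=\eta^2=\zeta^2=0$, and $c=b^q$ in the twisted case. A subgroup of index $2$ in $\ov S$ still generates $\mathbb B$, so its centralizer in $\Gamma$ is a $2$-group. Hence $O_{2'}(\Gamma)=1$, and no essential subgroup $E$ of $N_\fs(Q)$ has index $2$.

By \cite{Ben}, such an $E$ has automizer of type $\SL_2(|S/E|)$. So there is $h\in N_\Gamma(\ov S)$ of odd order with $C_{\ov S}(h)=E/Q$ which is transitive on $[\ov S,h]^\#$. As $q>3$, conjugation by $h$ preserves the cubic part $abc\,\xi\eta\zeta$ of the expression above. So $h$ permutes $a$, $b$, $c$ up to scalars. If it permuted them cyclically, then it would have order at most $3(q-1)$, while $|[\ov S,h]|\ge q^2$. Thus $[\ov S,h]$ is a root subgroup and $E=E_i$ for some $i$.

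The same description applies to every element of $N_\Gamma(\ov S)$. By \cite{Gol}, $\Gamma$ is a direct product of a $2$-group and simple groups. Each simple factor has a root subgroup as its Sylow $2$-subgroup, and the list of essential subgroups shows that it is of type $\SL_2$. The result follows in this case.

Now let $\dim W\ge5$, and let $N_i$ be the image of $\Xi\otimes W_i$ in $\ov N$, for $i=1,2$. Elements of $\Sigma$ have rank at most $4$, and elements of $\ov S\setminus U$ have larger rank. Also $C_{\ov N}(\Sigma)=N_1$, and $\Sigma$ is the kernel of $\ov S$ on $N_1\oplus N_1^\perp/N_1$. It follows that $\Sigma$ is weakly closed, with normalizer $\Gamma_1=N_\Gamma(N_1)$.

The product $\hat u_v\hat u_{v'}$ is $(v,v')$ times a fixed operator. So $O^{2'}(\Gamma_1)$ preserves the bilinear form on $\Sigma$. In types $\ty D$ and ${}^2\ty D$, averaging gives an invariant quadratic form. It agrees with the original form on $w_2^\perp$, and so has the same type. Therefore $O^{2'}(\Gamma_1)/\Sigma$ is parabolic in $\SL(N_1)\times\Omega(w_1^\perp/W_1)$. We note for later that if $q>2$, then
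\begin{equation}\label{linear}
X_1^\#=\{x\in X_1\Sigma Z(E_3/Q)\setminus U: 1+\GF(q)\hat x\subseteq\ov S\text{ on }\ov N\}.
\end{equation}
So $\gen{U^{\Gamma_1}}$, which normalizes $X_1\Sigma$, centralizes $X_1$ when $q>2$. We may now assume that $\Gamma\ne\Gamma_1$.

Let $L$ be a $\Sigma$-minimal subgroup of $\Gamma$ with $O_2(L)\le\ov S$. Let $V=\Sigma\cap O_2(L)$ and $g\in L\setminus L_0$. Then $V=C_\Sigma(y)$ for some $y\in N_1^g$. If $y\notin N_1^\perp$, then $V=1$, and $\Gamma_1$ is transitive on $\Sigma^\#$ by Lemma \ref{minimal}. This is not the case, so $y\in N_1^\perp$. Thus $V$ contains the transvections of $\Sigma$ in type $\ty B$, and has dimension at least $2$ otherwise. In both cases $N_1=\bigcap_{t\in V^\#}[\ov N,t]$.

As $V^g\le U$, it follows that $N_1^g=\Xi\otimes w$ for a singular vector $w$. Then $|\Sigma:V|=q$, and $V^g\le\Sigma_w\cap U$ has index $q$ in $\Sigma_w$. This forces $w\in W_2$. So $L$ is generated by the $q+1$ conjugates of $\Sigma$ which belong to the spaces $\Xi\otimes w$ with $w\in W_2$. In particular $L$ is unique, and it is normalized by $N_\Gamma(U)$. It also normalizes $E_3/Q$, because that group fixes each of these $q+1$ spaces. Consequently
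\[\Gamma_0=\gen{U^{\Gamma_1},L}\trianglelefteq\Gamma\qquad\text{and}\qquad\Gamma=\Gamma_0N_\Gamma(U).\]

We claim that $\Gamma_0$ centralizes a complement $X'$ to $U$ in $\ov S$. For $q>2$, \eqref{linear} allows us to take $X'=X_1$. For $q=2$, averaging in $X_1\Sigma$ gives $x\in Z(\ov S)\setminus U$ centralized by $\gen{U^{\Gamma_1}}$. In types $\ty D$ and ${}^2\ty D$, the group $L$ centralizes $Z(E_3/Q)=Z(\ov S)$. In type $\ty B$, the group $Z(\ov S)$ has index $2$ in $Z(E_3/Q)$. So $L$ centralizes a subgroup of index $2$ in $Z(\ov S)$, which does not contain $u_{w_0}$. Then one of $x$ and $xu_{w_0}$ generates a suitable $X'$.

Take $1\ne x\in X'$, with component $z$ in $U$. Then $\Gamma_0$ acts on $\ov N/[\ov N,x]$. As a $U$-module, this is $W$ modulo its radical. The form $(v\hat x,v')$ on it is $\Gamma_0$-invariant, and is a multiple of $(vz,v')$. It is alternating, because $L$ fixes no non-zero linear form on this space.

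In types $\ty D$ and ${}^2\ty D$, the group $U$ preserves a quadratic form with this polarization. If $z=1$ we take the original form. If $z\ne1$, then $q=2$ and we add $(v,w_2)(v,w_1+w_2)$ to it. Averaging gives a $\Gamma_0$-invariant form which agrees with the original on $W_2^\perp$. So in all types $\Gamma_0X'/X'$ is parabolic in $\Omega(W)$.

Finally, the normal closure of $X'$ centralizes $\Gamma_0$ and lies in $\Gamma_1$. So either $\Gamma=\Gamma_0X'$, or $\Gamma$ is the direct product of $\Gamma_0$ and a group $\SL_2(q)$ containing $X'$. The result follows.
\end{proof}

\section{From $N_\fs(Q)$ to $\fs$}

Throughout this section we assume that $N_\fs(Q)$ is standard, with parabolic family $J_0$. Let $J$ consist of $J_0$ and the exposed nodes $\delta$ for which $K_\delta$ does not normalize $Z$. Our first aim is to show that $J$ is a parabolic family.

Fix an exposed node $\delta\in J$, and note that $S=QE_\delta$. Let $L$ be a $Q$-minimal subgroup of a model $M$ of $N_\fs(E_\delta)$. We use the notation $Y,V,V^*,D,P$ of Lemmas \ref{line} and \ref{conic}.

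\begin{lemma}\label{rankone}
$K_\delta/\Inn(E_\delta)\cong\SL_2(|S/E_\delta|)$, and $\Aut_\fs(S)$ normalizes $Y$ and $D$. If $j\in J_0$ and $K_j$ normalizes $Y$, then $P\le E_j$ and $K_j$ normalizes $D$.
\end{lemma}
\begin{proof}
By Lemmas \ref{line} and \ref{conic}, every $Q$-minimal subgroup $L_1$ of $M$ satisfies $Q\cap O_2(L_1)=Q\cap E_\delta$. So in $M/E_\delta$, the centralizer of each involution of $S/E_\delta$ normalizes $S/E_\delta$. If $|S/E_\delta|>2$, the first assertion follows from \cite{Ben}. Otherwise $|Z(E_\delta)|\le8$, and $M$ induces $\mathrm{Sym}(3)$ on this group. The kernel normalizes $Q$ by Corollary \ref{large}, and the assertion follows again.

Thus $Y$ and $D$ depend only on $\delta$. There are at most two exposed nodes and $\Out_\fs(S)$ has odd order, so $\Aut_\fs(S)$ normalizes both groups. By Corollary \ref{large}, $V$ is normal in $C_\fs(Y)$, and hence so is $V^*$. If $K_j$ normalizes $Y$, then $O^2(K_j)$ centralizes $Y$, and the last assertion follows.
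\end{proof}

\begin{lemma}\label{symp}
Suppose either that $G$ is orthogonal and $X=X_1$, or that $G$ has type $\ty D_k$ or ${}^2\ty D_k$ with $k\ge5$, or type ${}^2\ty E_6$, and $X$ is the root subgroup which maps onto $Z(U)$ or $Z(\ov S)$ respectively. Put $A_0=Z[Q,X]$ and $A=A_0X$. If $D\cap A_0$ is the $S$-invariant hyperplane of $A_0$, then $K_\delta$ normalizes $A$.
\end{lemma}
\begin{proof}
Elements of order $3$ in $L$ have no fixed points on $P/D$, so $P/D$ is a sum of natural $\SL_2(q)$-modules by \cite{Hig}. Its $1$-spaces in $V/D$ are the groups $[b,Q]D/D$ with $b\in V^*$. So they are the $1$-spaces inherited from $N$, and $A_0D/D$ is one of them. This one is centralized by $S$.

Hence each $t\in A_0^g\setminus D$ satisfies $[t,Q]\le A_0D$ and $tQ\in Z(\ov S)$. These conditions force $t\in XQ$. In type ${}^2\ty E_6$ this is immediate. In orthogonal types it holds because $\Xi\otimes w_1\le D\le\Xi\otimes w_1^\perp$, by Lemma \ref{line}(ii) or by \eqref{inD} below.

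If $X=X_1$, then every involution of $XQ\setminus Q$ lies in $A$, so $t\in A$. Otherwise let $u\in C_Q(A_0)$. Then $u^{g^{-1}}$ centralizes $A_0\cap D$. As $S$ induces no transvections on the orthogonal space $A_0/Z$, it follows that $[A_0,u^{g^{-1}}]\le Z$. So $[t,u]\le Z^g\cap Z=1$, and $t\in C_{XQ}(C_Q(A_0))=A$. In both cases $A=\gen{A_0^L}$.
\end{proof}

Outside the linear and unitary types and type $\ty B$, we have
\begin{equation}\label{inD}
u\in V\ \text{ and }\ [u,S]\le Z(E_\delta)\quad\Longrightarrow\quad u\in D.
\end{equation}
Indeed, $[u^g,V]\le Z(E_\delta)$, so $u^g$ has rank at most $3$ and lies in $Q$.

\begin{lemma}\label{pairs}
Condition {\upshape(i)} of Definition \ref{family} holds for $\{\delta,j\}$, for all $j\in J\setminus\{\delta\}$.
\end{lemma}
\begin{proof}
In each case we find a subgroup $R$ which shows that $\{\delta,j\}$ is constrained. We then let $K$ be the subgroup of a model of $N_\fs(R)$ which is generated by the groups $O^{2'}(N(E_\delta))$ and $O^{2'}(N(E_j))$. If $C\trianglelefteq K$ normalizes $Q$ and $C\cap Q\le R$, then $C$ centralizes $\gen{Q^K}$ modulo $R$. This applies to the kernels of the actions below, by Corollary \ref{large}. If $|S/E_\delta|>2$, it also applies to the preimage of $O_{2'}(K/R)$, since no $Q$-minimal subgroup has $r=2$.

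\emph{(a) $j\in J_0$ is not adjacent to $\delta$.} We claim that $K_j$ normalizes $Y$. In the linear case this follows from Proposition \ref{linuni}, since $W'$ has socle $W_1$. In type $\ty F_4$ with $j=4$, the group $C_N(E_j)$ is the sum of a natural module and a trivial one. As $Y$ is invariant under a Cartan subgroup of $K_j$, the trivial summand is $Y/Z$. In all other cases $C_N(E_j)=C_N(S)$ is centralized by $K_j$.

By Lemma \ref{rankone}, we may take $R=E_\delta\cap E_j$. As $C_K(Y)$ centralizes $\gen{Q^K}$ modulo $R$, the group $K/R$ is the required central product.

\emph{(b) $G$ is not unitary, and $j$ is joined to $\delta$ by a single bond.} We claim that $\Pi=\gen{Y^{K_j}}$ lies in $D$, and that $\Pi/Z$ is a natural $\SL_2(q)$-module.

Suppose that $G$ is linear. Both $W'$ and $D/Z$ are graphs of additive $\ov S$-maps $W\to W^*$, and we must show that these maps agree on $W_2$. If $m\ge4$, then $W_2$ is generated by $[W,x_{23}]=[W,x_{24}]$ as an $\ov S$-module. Since $[W^*,x_{23}]\cap[W^*,x_{24}]=0$, both maps vanish on $W_2$. If $m=3$, then $q>2$. Both graphs over $W_2$ contain $W_1$, and are invariant under a Cartan subgroup of $K_j$. That group centralizes the socle of $W^*$ and has no fixed points on $W_2/W_1$, so the two graphs coincide. If $m=2$, then $D/Z=W=W'$, because $D/Z$ is totally singular.

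Suppose that $G$ has type $\ty B$ and $j=1$. Then $O^2(K_1)$ commutes with $U$ on $N$, and we show that it normalizes $\Xi\otimes w_1\le D/Z$. If $m>2$, this subspace is $[N,\Sigma,\Sigma]$. If $q>2$, it is the image of the map $v\mapsto(t'v)\hat u_{tw_0}+(tv)\hat u_{t'w_0}$ from $\ov N$ to $N$, for distinct non-zero $t$ and $t'$.

In the other cases, $C=C_N(E_j)$ lies in $D/Z$ by \eqref{inD} or Lemma \ref{line}(ii). Moreover $[C,S]=Y/Z$, where in type $\ty F_4$ we again use a Cartan subgroup. The group $V$ does not centralize the preimage of $C$, so $V^*$ does not centralize $C$. By Lemma \ref{rankone}, $K_j$ moves $Y$. So $\Pi/Z=[C,K_j]$ is natural, and the claim is proved.

Thus $K_\delta$ normalizes $\Pi$, and we take $R=C_S(\Pi)$. By Corollary \ref{large}, distinct conjugates of $Z$ meet trivially. So the $K$-conjugates of $Z$ and $Y$ are the points and lines of a projective plane of order $q$. The group $Q$ induces all the elations with centre $Z$. Hence the plane is Desarguesian, and $K$ induces $\mathrm{PSL}_3(q)$ on it.

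\emph{(c) $G$ is unitary, and $j$ is adjacent to $\delta$.} Let $R$ be the centralizer in $S$ of the preimage of $W_2=C_N(E_j)$. Then $R=C_{E_\delta}(Z_2(E_\delta))$, so $R$ is invariant under $K_j$ and $K_\delta$. The quotient $S/R$ is a Sylow $2$-subgroup of $\SL_3(q^2)$, and the two automizers are irreducible on $E_j/R$ and $E_\delta/R$. So $K/R$ is quasisimple, and \cite{GG} identifies it.

\emph{(d) $G$ has type $\ty B_3$ or ${}^2\ty D_4$, and $j=3$.} Let $R=A$ be as in Lemma \ref{symp}, with $X=X_1$. The hypothesis of that lemma holds by Lemma \ref{line}(ii), or by \eqref{inD} and \eqref{size}. Also $A$ is generated by the involutions of $E_3\setminus Q$, and so is $K_3$-invariant. Call the $K$-conjugates of $Z$ and $Y$ points and lines. The points generate $A$, and there are $|S/E_3|+1$ lines through $Z$.

Suppose that a point $Z^k\ne Z$ contains a non-trivial element $y$ of $Q$. Then $C_Q(y)$ normalizes $Q^k$ by Corollary \ref{large}, so it centralizes $Z^k$ and $A/(A\cap Q^k)$. It follows that $Z^k\le Q$ and $Z\le Q^k$. By Lemma \ref{line}, applied to $\fs_S(K)$, the group $ZZ^k$ is a line.

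As $|A:A\cap Q|=q$, every line therefore contains a point collinear with $Z$. A triangle through $Y$ would give $1\ne u\in U$ and $w\notin w_1^\perp$ with $[w,u]\in W_1$, which is impossible. So we have a generalized quadrangle. By \cite[Theorem 4.1.1]{Tits74} and a count, $S/A$ is regular on the flags opposite $(Z,Y)$. Now \cite{FS} identifies $K/A$.

\emph{(e) $j$ is the second exposed node.} The upper right $2\times2$ block $A$ is generated by the elements $u\in Z_2(E_i)$ with $|[u,E_i]|\le q$, for $i=\delta$ and for $i=j$. So we may take $R=C_S(A)=E_\delta\cap E_j$. The direct factors $E_\delta/R$ and $E_j/R$ of the abelian group $S/R$ are strongly closed. For $q>2$ the result follows from \cite{Gol}. For $q=2$, the group induced by $K$ on $A$ has a normal $2$-complement. This complement is generated by two subgroups of order $3$ in $\mathrm{GL}_4(2)$, each inverted by an involution of $S/R$. So it has order $9$, as required.
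\end{proof}

\begin{lemma}\label{triples}
$J$ is a parabolic family.
\end{lemma}
\begin{proof}
It remains to check Definition \ref{family}(ii) for a triple $I$ containing $\delta$.

Suppose that $I=\{i,j,k\}$, where $k$ is joined to neither $i$ nor $j$. Let $R_{ij}$ be the largest subgroup which is invariant under $K_i$ and $K_j$. Then $R=R_{ij}\cap E_k$ is the largest normal subgroup of $E_k$ which is invariant under $O^2(K_i)$ and $O^2(K_j)$. By condition (i), $K_k$ normalizes these two groups in their actions on $E_i\cap E_k$ and $E_j\cap E_k$. So $K_k$ normalizes $R$. Either $R$ contains $P$, or it is the unipotent radical of a proper parabolic subgroup of $G$. In both cases it is centric.

Now let $I=\{\delta,j,k\}\ne\Delta$ be connected. There are five possibilities.
\begin{itemize}
\item $G$ is unitary. Let $R$ be the centralizer of the preimage of $W_3$. This equals $C_{E_\delta}(Z_3(E_\delta))$.
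\item $G$ is not unitary, and $I$ is a path $\delta,j,k$ of type $\ty A_3$. Let $\Pi$ be as in (b) above. Then $\gen{\Pi^{K_k}}$ is the normal closure of $Y$ under $\gen{K_j,K_k}$. It lies in $D$ by Lemma \ref{rankone}, and so is $K_\delta$-invariant. Let $R$ be its centralizer.
\item $G$ has type $\ty F_4$. Let $R$ be the image of $Q$ under a graph automorphism. This is weakly closed by Lemma \ref{wc}.
\item $G$ has type $\ty B$, and $I=\{1,2,3\}$. Let $R=J(S)$, the unipotent radical belonging to the last node; see \cite[Section 3.3]{GLS}.
\item Otherwise, up to triality, $I\setminus\{\delta\}$ is the type of a Levi subgroup for which $A_0/Z$ is the natural orthogonal module, with $X$ and $A_0$ as in Lemma \ref{symp}. The groups $K_j$ and $K_k$ normalize $XQ$. For $X=X_1$ this follows from Proposition \ref{orth}, and otherwise $XQ/Q=Z(R_{jk}/Q)$. So they normalize $A$. The invariant hyperplane of $A_0$ lies in $D$, by Lemma \ref{line}(ii) or by (b) and Lemma \ref{rankone}. Hence $K_\delta$ normalizes $A_0$ or $A$, and we let $R$ be the centralizer of that group.
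\end{itemize}

Finally, suppose that $I=\Delta$, so that $q>2$. A Cartan subgroup of $K_\delta$ has no fixed points on $Z$. By Section 4, a Cartan subgroup of $\Gamma$ has none on $\ov S$ or on $N$.
\end{proof}

\begin{proposition}\label{lift}
If $N_\fs(Q)$ is standard, then so is $\fs$.
\end{proposition}
\begin{proof}
By Lemma \ref{triples} and Proposition \ref{recog}, $\fs_J$ is saturated. It contains $N_\fs(Q)$, and so contains $C_\fs(z)$ for all $z\in Z^\#$. Suppose that $\fs_J\ne\fs$, and let $E$, $\alpha$ and $P$ be as in Proposition \ref{push}. After conjugating in $N_\fs(Q)$, we may assume that $\Aut_\fs(P)$ is induced by a local group $M$.

Let $L$ be a $Q$-minimal subgroup of $M$, and put $Y=\gen{Z^L}\le Z(P)$. By Lemmas \ref{line} and \ref{conic}, a morphism of $N_\fs(Q)$ defined on $N_S(Y)$ carries $Y$ to a normal subgroup whose centralizer is some $E_\delta$. Automorphisms of this normal subgroup extend to $E_\delta$. So every automorphism of $P$ induced by $L$ is a composite of restrictions of $\Aut_\fs(E_\delta)$ and morphisms of $N_\fs(Q)$, and lies in $\fs_J$. As $M$ is generated by $N_M(Q)$ and such groups $L$, the restriction $\alpha|_P$ lies in $\fs_J$.

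Let $z\in Z^\#$. Then $z^\alpha$ is $\fs_J$-conjugate to $z$. By saturation, $\fs_J$ contains a morphism $\psi\colon E\to S$ which maps $z^\alpha$ to $z$. Now $\alpha\psi$ lies in $C_\fs(z)$. So $\alpha$ lies in $\fs_J$, a contradiction.
\end{proof}

\section{Fusion Systems on a Sylow $2$-subgroup of an Exceptional Group}

By Sections 4 and 5, $\fs$ is standard whenever $G$ is classical. For the exceptional groups, Proposition \ref{lift} leaves only $N_\fs(Q)$ to be determined.

\begin{proposition}\label{F4}
If $G$ has type $\ty F_4$, then $\fs$ is standard.
\end{proposition}
\begin{proof}
Let $Q_s$ be the image of $Q$ under a graph automorphism, and let $\mathcal E$ be the normalizer of $Q_s$ in $N_\fs(Q)$. The group $O^{2'}(\Out_{\mathcal E}(Q))$ centralizes the long root subgroup $Z(Q_s)Q/Q$ of $\Sp_6(q)$. For a non-trivial element $t$ of this subgroup, it preserves the symplectic form $(v\hat t,v')$ on the $4$-space $\ov N/[\ov N,t]$. The kernel of this action is $QQ_s/Q$, and the image is parabolic in $\Sp_4(q)$. So $\mathcal E$ is standard.

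Proposition \ref{lift}, with $Q_s$ in place of $Q$, shows that $N_\fs(Q)$ is standard. A second application gives the result.
\end{proof}

\begin{proposition}\label{E}
If $G$ has type $\ty E_6$, ${}^2\ty E_6$, $\ty E_7$ or $\ty E_8$, then $\fs$ is standard.
\end{proposition}
\begin{proof}
Let $\Gamma=O^{2'}(\Out_\fs(Q))$. The group $\ov S$ is a Sylow $2$-subgroup of a simple group $G_1$ of type $\ty A_5$, ${}^2\ty A_5$, $\ty D_6$ or $\ty E_7$. By induction, every saturated fusion system on $\ov S$ is standard. Let $Z_1=Z(\ov S)$ and $Q_1$ be the analogues of $Z$ and $Q$ in $G_1$.

The $\ov S$-module $N$ is absolutely indecomposable. It is not induced from a maximal subgroup, since root elements generate $\ov S$ and have rank less than $\frac12\dim N$. By Clifford's theorem, an $\ov S$-invariant abelian subgroup of odd order in $\Gamma$ consists of scalars, and so is trivial. Hence $O_{2'}(H)=1$ whenever $\ov S\le H\le\Gamma$. In particular, the normalizer of each centric normal subgroup of $\ov S$ has characteristic $2$.

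By Proposition \ref{recog}, there is a subgroup $\Gamma_0\ge\ov S$ which controls fusion in $\Gamma$, such that either $O_2(\Gamma_0)\ne1$ or $F^*(\Gamma_0)\cong G_1$. Let $z\in Z_1^\#$. Then $Q_1$ is the kernel of $\ov S$ on $[N,z]\oplus C_N(z)/[N,z]$, so
\[C_\Gamma(z)\le N_\Gamma(Q_1)\le\Gamma_0.\]
Thus $z$ fixes exactly one coset of $\Gamma_0$. Also, if $O_2(\Gamma_0)\ne1$, then $\Gamma_0$ has characteristic $2$.

Suppose that $\Gamma_0\ne\Gamma$. Choose an overgroup of $\ov S$ which is minimal subject to not lying in $\Gamma_0$, and let $H$ be a minimal normal subgroup of it. As $H\cap Z_1\ne1$, we have $H\not\le\Gamma_0$. So $H=H_1\times\dots\times H_k$, where $\ov S$ permutes the non-abelian simple groups $H_i$ transitively. Theorem \ref{holt} applies to $H_1$ acting on the cosets of $H_1\cap\Gamma_0$.

If $H_1=\mathrm{Alt}(l)$ with $l\ge7$, then $\mathrm{Alt}(l-1)$ is a component of an overgroup of $\ov S$ in $\Gamma_0$. This contradicts the structure of $\Gamma_0$. So $H_1$ is of Lie type and rank $1$. The soluble group $N_H(\ov S\cap H)\ov S$ has characteristic $2$, and its fusion system is standard. Modulo its $2$-core, its subgroup $O^{2'}$ is therefore a direct product of copies of $\mathrm{Sym}(3)$. It follows that either $k=1$, or $k=2$ and $H_1\cong\SL_2(4)$. In neither case does $\ov S$ embed in $\Aut(H)$: it has order at least $2^{15}$, and each of its normal subgroups with cyclic quotient contains non-commuting involutions.

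So $\Gamma=\Gamma_0$. All $2$-local subgroups of this group have characteristic $2$. Hence the essential subgroups of $N_\fs(Q)$ are the preimages of those of $\fs_{\ov S}(\Gamma)$, and they have the same outer automizers. Thus $N_\fs(Q)$ is standard, and Proposition \ref{lift} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions \ref{linuni}, \ref{orth}, \ref{lift}, \ref{F4} and \ref{E}, we have $\fs=\fs_J$ for a parabolic family $J$. Every essential subgroup is therefore $\fs$-conjugate to some $E_i$ with $i\in J$. Being fully normalized, it is conjugate to $E_i$ under $\Aut_\fs(S)$, and this gives (i). Parts (ii) and (iii) follow from Proposition \ref{recog}.
\end{proof}

\end{document}
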